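\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Sem}{\mathrm{Sem}}

\begin{document}

\title{Semantic-Security Capacity for Wiretap Channels\\ of Type II via Covering from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldfeld, Cuff and Permuter determined the semantic-security (SS) capacity of the type II wiretap channel (WTC II) with a noisy main channel. A short, self-contained proof of their theorem is given here. It keeps their requirements: the maximal error probability vanishes, and the leakage is exponentially small for every message distribution and every subset the eavesdropper may observe.

The proof bounds the probability of each observation of the eavesdropper only from below. Such a probability is an average of independent nonnegative terms, so its lower tail is controlled by one application of Markov's inequality, without truncation or typical sets. The lower bounds are the same for all messages and sum to $1-\epsilon$, with $\epsilon$ exponentially small. It follows at once that at most an $\epsilon$ fraction of the message entropy leaks. Neither a soft-covering theorem nor a concentration theorem is invoked. The same codes are secure when the observed positions are chosen adaptively.
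\end{abstract}

\section{Introduction}\label{SEC:intro}

Semantic-security (SS) asks that a code hide the message whatever its distribution may be. In information theoretic terms, the mutual information between the message and the eavesdropper's observation must be negligible after maximization over all message distributions \cite{BTV}. We revisit the SS-capacity of the wiretap channel of type II (WTC II) and show that it can be derived by elementary means.

In the wiretap channel of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK} (the WTC I), the eavesdropper listens through a fixed memoryless channel. Ozarow and Wyner \cite{OW} let it instead read any fraction $\alpha$ of the transmitted symbols, and solved the case of a noiseless main channel. Nafea and Yener \cite{NY15} gave bounds for a noisy main channel. Goldfeld, Cuff and Permuter \cite{GCP} then proved that the SS-capacity is the maximum of $I(U;Y)-\alpha I(U;X)$. The difficulty is that one code must withstand exponentially many choices of positions. It is met in \cite{GCP} by a soft-covering lemma whose failure probability is doubly-exponentially small. That lemma is proved by splitting the output distribution into typical and atypical parts, decomposing the relative entropy accordingly, and treating each part with its own Chernoff bound.

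Other routes have since appeared. Strong-secrecy versions of the result are proved in \cite{HLC} and, through random binning and a dual key agreement problem, in \cite{NY18}. Graves and Beemer \cite{GB} convert given WTC I codes into WTC II codes by concatenating and permuting them, and \cite{HMW} uses extractors for symmetric channels. The shortest route to the full theorem that we know of combines three tools. A soft-covering theorem makes the expected total variation exponentially small \cite{Hayashi,Cuff}. McDiarmid's inequality concentrates the total variation around its mean \cite[Theorem 31]{LCV}, \cite[Lemma 1]{YC}. A continuity estimate for entropy then converts total variation into mutual information.

The present proof needs none of the three. The probability of an observation, given a message, is an average of likelihoods over a random subcode. Rare, very large likelihoods make the upper tail of this average awkward, and they are the reason for the truncation in \cite{GCP}. They do no harm to the lower tail. Our point is that \emph{the lower tail is all that secrecy requires}. If the distributions induced by the different messages all lie above one function of total mass $1-\epsilon$, then with probability $1-\epsilon$ the eavesdropper sees a sample unrelated to the message. A union bound over single observations therefore secures all subsets at once.

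The ingredients have a history. Pointwise Chernoff bounds, two-sided and for bounded or truncated terms, are classical in secrecy and covering \cite{Csiszar,AW}. That lower tails of nonnegative sums need no boundedness is well known, and our calculation is a fractional-moment form of the one in \cite{Maurer}. A common lower bound on the rows of a channel is Doeblin's condition. For its interpretation through erasure channels see \cite{MS}, and for its use in key agreement see \cite{GGK}. The code is Wyner's, with Shannon's threshold decoder \cite{Shannon}. Our contribution is to base the security analysis on the untruncated lower bound alone. In the converse we keep the idea of \cite{GCP} of comparing with an erasure channel, followed by the telescoping identity of Csisz\'ar and K\"orner \cite{CK}, \cite[Chapter 17]{CKbook}. A variance bound takes the place of Sanov's theorem and the continuity lemma of \cite{GCP}.

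Section \ref{SEC:notation} fixes notation and Section \ref{SEC:covering} proves the two lemmas we need. The capacity theorem is stated and proved in Section \ref{SEC:WTCII}, and Section \ref{SEC:summary} concludes. The remarks and the appendix are not used in the proof.

\section{Notations and Preliminaries}\label{SEC:notation}

Alphabets are finite, $\log$ is to base 2, $a^+=\max\{a,0\}$, and $[1:a]=\{1,\ldots,\lfloor a\rfloor\}$. Sequences are in boldface, and $\mathbf{x}^{\mathcal S}=(x_i)_{i\in\mathcal S}$. The $\ell$-fold products of a probability mass function (PMF) $Q_U$ and of a channel $Q_{V|U}$ are written $Q_U^\ell$ and $Q_{V|U}^\ell$. For $(U,V)\sim Q_{U,V}$ and $s>0$, let
\begin{equation}
d_{1+s}(U;V)=\frac1s\log\mathbb{E}\left[\left(\frac{Q_{V|U}(V|U)}{Q_V(V)}\right)^{s}\right],\label{EQ:renyi}
\end{equation}
the R\'enyi divergence of order $1+s$ between $Q_{U,V}$ and $Q_UQ_V$. By Jensen's inequality it is nondecreasing in $s$. The logarithm in \eqref{EQ:renyi} vanishes at $s=0$ and has derivative $I(U;V)$ there, so
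\begin{equation}
d_{1+s}(U;V)\downarrow I(U;V)\quad\text{as }s\downarrow0.\label{EQ:limit}
\end{equation}

\section{The One-Sided Covering Lemma}\label{SEC:covering}

Draw $\mathbf U(1),\ldots,\mathbf U(K)$ independently from $Q_U^\ell$. Passing a uniformly chosen codeword through $Q_{V|U}^\ell$ gives the output PMF
\begin{equation}
P(\mathbf v)=\frac1K\sum_{w=1}^K Q_{V|U}^\ell\big(\mathbf v\big|\mathbf U(w)\big),\label{EQ:induced}
\end{equation}
which is random because the codebook is. Soft-covering lemmas, starting with \cite{WynerCI}, bound a distance between $P$ and $Q_V^\ell$. We ask only that $P$ lie above a fixed function of mass close to one.

\begin{lemma}[Covering from Below]\label{LEMMA:below}
For any $s\in(0,1]$ and $c>0$ there is a function $\Gamma$ on $\mathcal V^\ell$, not depending on the codebook, such that $0\le\Gamma\le Q_V^\ell$,
\begin{equation}
\mathbb P\big(P(\mathbf v)<\Gamma(\mathbf v)\big)\le e^{-c},\qquad\forall\,\mathbf v\in\mathcal V^\ell,\label{EQ:tail}
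\end{equation}
and, with $d=d_{1+s}(U;V)$,
\begin{equation}
\sum_{\mathbf v}\Gamma(\mathbf v)\ge1-2\left(\frac{c\,2^{\ell d}}{K}\right)^{\frac{s}{1+s}}.\label{EQ:mass}
\end{equation}
\end{lemma}

\begin{remark}
Although it is one-sided, Lemma \ref{LEMMA:below} implies the stronger soft-covering lemma of \cite{GCP} in a few lines. This is shown in the appendix.
\end{remark}

\begin{IEEEproof}[Proof of Lemma \ref{LEMMA:below}]
For every $x\ge0$,
\begin{equation}
e^{-x}\le1-x+x^{1+s}.\label{EQ:elementary}
\end{equation}
For $x\le1$ this follows from $e^{-x}\le1-x+x^2/2$, and for $x\ge1$ the right-hand side is at least 1.

Set $\Gamma(\mathbf v)=0$ if $Q_V^\ell(\mathbf v)=0$. For any other $\mathbf v$, the ratios $L_w=Q_{V|U}^\ell\big(\mathbf v\big|\mathbf U(w)\big)/Q_V^\ell(\mathbf v)$ are i.i.d., nonnegative and of mean 1. With $t>0$ to be chosen, define
\begin{equation}
\rho(\mathbf v)=\mathbb E\big[L_1^{1+s}\big],\qquad g(\mathbf v)=1-t^s\rho(\mathbf v)-\frac{c}{tK},\qquad\Gamma(\mathbf v)=Q_V^\ell(\mathbf v)\,g(\mathbf v)^+.\label{EQ:Gamma}
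\end{equation}
Then
\begin{equation*}
\mathbb P\big(P(\mathbf v)<\Gamma(\mathbf v)\big)=\mathbb P\Big(\sum_{w}L_w<Kg(\mathbf v)\Big)
\stackrel{(a)}\le e^{tKg(\mathbf v)}\big(\mathbb E\,e^{-tL_1}\big)^K
\stackrel{(b)}\le e^{tKg(\mathbf v)}\,e^{-tK(1-t^s\rho(\mathbf v))}=e^{-c},
\end{equation*}
where (a) is Markov's inequality for $e^{-t\sum_wL_w}$, and (b) uses \eqref{EQ:elementary} and $1+y\le e^y$. This is \eqref{EQ:tail}.

By \eqref{EQ:renyi} and the product structure, $\sum_{\mathbf v}Q_V^\ell(\mathbf v)\rho(\mathbf v)=2^{s\ell d}$. Since $g^+\ge g$,
\begin{equation*}
\sum_{\mathbf v}\Gamma(\mathbf v)\ge1-\big(t\,2^{\ell d}\big)^s-\frac{c}{tK}.
\end{equation*}
Choosing $t\,2^{\ell d}=\big(c\,2^{\ell d}/K\big)^{1/(1+s)}$ makes the two subtracted terms equal and gives \eqref{EQ:mass}.
\end{IEEEproof}

A lower bound of this kind yields secrecy directly, through the following standard fact.

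\begin{lemma}[Doeblin's Condition Bounds the Leakage]\label{LEMMA:doeblin}
Suppose that $P_{Z|M}(z|m)\ge\Gamma(z)\ge0$ for all $m$ and $z$, and that $\sum_z\Gamma(z)\ge1-\epsilon$. Then $I(M;Z)\le\epsilon H(M)$ for every distribution of $M$.
\end{lemma}

\begin{IEEEproof}
Adjoin a bit $B$ by setting $P_{Z,B|M}(z,0|m)=\Gamma(z)$ and $P_{Z,B|M}(z,1|m)=P_{Z|M}(z|m)-\Gamma(z)$. Conditioning on $(Z,B)=(z,0)$ leaves the distribution of $M$ unchanged. Hence $H(M|Z)\ge H(M|Z,B)\ge\mathbb P(B=0)H(M)\ge(1-\epsilon)H(M)$.
\end{IEEEproof}

\section{Wiretap Channel II}\label{SEC:WTCII}

\subsection{Problem Definition}

The setting is that of \cite{GCP}. The main channel $Q_{Y|X}$ is discrete and memoryless. Fix $\alpha\in[0,1]$ and let $\mu=\lfloor\alpha n\rfloor$. The eavesdropper knows the code, selects $\mathcal S\subseteq[1:n]$ with $|\mathcal S|=\mu$, and reads $\mathbf X^{\mathcal S}$. Equivalently, it receives $\mathbf X$ with every symbol outside $\mathcal S$ replaced by the erasure symbol $?\notin\mathcal X$.

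\begin{definition}[Code and Maximal Error Probability]
An $(n,R)$ code $\mathcal C_n$ consists of the message set $\mathcal M=[1:2^{nR}]$, a stochastic encoder from $\mathcal M$ to $\mathcal X^n$, and a decoder that maps each $\mathbf y\in\mathcal Y^n$ to a message or to an error symbol. Let $e_m$ be the probability that the decoder does not output $m$ when $m$ is sent, and let $e^\star(\mathcal C_n)=\max_me_m$.
\end{definition}

\begin{definition}[SS Metric]
With $P_M$ ranging over all PMFs on $\mathcal M$,
\begin{equation*}
\Sem_\mu(\mathcal C_n)=\max_{P_M,\ \mathcal S:\,|\mathcal S|=\mu}I\big(M;\mathbf X^{\mathcal S}\big).
\end{equation*}
\end{definition}

\begin{definition}[SS-Capacity]
A rate $R\ge0$ is achievable if there are $\gamma>0$ and $(n,R)$ codes $\mathcal C_n$ such that $e^\star(\mathcal C_n)\to0$ and $\Sem_\mu(\mathcal C_n)\le e^{-n\gamma}$ for all large $n$. The supremum of the achievable rates is $C_{\Sem}(\alpha)$.
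\end{definition}

\subsection{Results}

\begin{theorem}[WTC II SS-Capacity {\cite[Theorem 2]{GCP}}]\label{TM:main}
For every $\alpha\in[0,1]$,
\begin{equation}
C_{\Sem}(\alpha)=\max_{Q_{U,X}:\ U-X-Y}\Big[I(U;Y)-\alpha I(U;X)\Big],\label{EQ:capacity}
\end{equation}
and the maximum is attained with $|\mathcal U|\le|\mathcal X|$.
\end{theorem}

\begin{remark}
The cardinality bound is printed in \cite{GCP} as $|\mathcal U|<|\mathcal X|$. It must be read as non-strict, as in \cite{NY18}. For a noiseless binary main channel the strict bound would force $U$ to be constant and give the value 0, whereas a uniform $U=X$ gives $1-\alpha$.
\end{remark}

\subsection{Proofs}

Let $F$ be the supremum of $I(U;Y)-\alpha I(U;X)$ over all finite $\mathcal U$ and all $Q_{U,X}$, with $U-X-Y$.

\subsubsection{Theorem \ref{TM:main} - Cardinality Bound}

Given $Q_{U,X}$, hold $Q_{X|U}$ and $Q_X$ fixed, and let $Q_U$ range over the nonnegative solutions of the $|\mathcal X|$ equations $\sum_uQ_U(u)Q_{X|U}(x|u)=Q_X(x)$. These solutions form a polytope of PMFs. On it $H(X)$ and $H(Y)$ are constant, while $H(X|U)$ and $H(Y|U)$ are linear. The objective is therefore maximized at a vertex, and a vertex has at most $|\mathcal X|$ nonzero entries. Thus $|\mathcal U|\le|\mathcal X|$ suffices, and $F$ is attained by compactness.

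\subsubsection{Theorem \ref{TM:main} - Converse}

Let the codes $\mathcal C_n$ achieve $R$, and let $M$ be uniform. Let $\mathcal T\subseteq[1:n]$ contain each index independently with probability $\alpha$, independently of $(M,\mathbf X,\mathbf Y)$. Set $Z_i=X_i$ for $i\in\mathcal T$ and $Z_i=\,?$ otherwise.

Any value of $\mathcal T$ is covered by a set of size $\mu$ together with $(|\mathcal T|-\mu)^+$ further positions, each of which reveals at most $\log|\mathcal X|$ bits. Since $|\mathcal T|$ has mean at most $\mu+1$ and variance at most $n$,
\begin{equation}
I(M;\mathbf Z)=I\big(M;\mathbf X^{\mathcal T}\big|\mathcal T\big)\le\Sem_\mu(\mathcal C_n)+\big(1+\sqrt n\big)\log|\mathcal X|=o(n).\label{EQ:erasure}
\end{equation}
With $G_i=(Y_1,\ldots,Y_{i-1},Z_{i+1},\ldots,Z_n)$, we also have
\begin{align}
I(M;\mathbf Y)-I(M;\mathbf Z)&\stackrel{(a)}=\sum_{i=1}^n\Big[I(M;G_i,Y_i)-I(M;G_i,Z_i)\Big]\nonumber\\
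&\stackrel{(b)}=\sum_{i=1}^n\Big[I(M;Y_i|G_i)-\alpha I(M;X_i|G_i)\Big]\stackrel{(c)}\le nF,\label{EQ:telescope}
\end{align}
where:\\
(a) is a telescoping sum, because $(G_i,Y_i)$ and $(G_{i+1},Z_{i+1})$ list the same variables;\\
(b) uses the chain rule and the fact that the event $\{i\in\mathcal T\}$ is determined by $Z_i$ and independent of $(M,X_i,G_i)$;\\
(c) holds because, given any value of $G_i$, the chain $M-X_i-Y_i$ is Markov with last link $Q_{Y|X}$, so that $M$ is an admissible choice of $U$.

Fano's inequality, \eqref{EQ:erasure} and \eqref{EQ:telescope} give $\big(1-e^\star(\mathcal C_n)\big)\log|\mathcal M|\le1+I(M;\mathbf Y)\le nF+o(n)$. Hence $R\le F$.

\subsubsection{Theorem \ref{TM:main} - Direct Part}

Rate 0 is achieved with a single message. Fix $Q_{U,X}$ and $0<R<I(U;Y)-\alpha I(U;X)$. By \eqref{EQ:limit} we may choose $s\in(0,1]$, $\tilde R$ and $\tau$ such that, with $d=d_{1+s}(U;X)\ge0$,
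\begin{equation}
\alpha d<\tilde R\qquad\text{and}\qquad R+\tilde R<\tau<I(U;Y).\label{EQ:rates}
\end{equation}
Put $N=\lfloor2^{nR}\rfloor$ and $K=\lceil2^{n\tilde R}\rceil$. We begin with $2N$ messages and will keep $N$ of them.

\textbf{Codebook:} Draw $\mathbf U(m,w)$, for $m\in[1:2N]$ and $w\in[1:K]$, independently from $Q_U^n$.

\textbf{Encoder:} Given $m$, pick $w$ uniformly, pass $\mathbf U(m,w)$ through $Q_{X|U}^n$, and transmit the result $\mathbf X$.

\textbf{Decoder:} Given $\mathbf y$, test each pair $(m,w)$ for $Q_{Y|U}^n\big(\mathbf y\big|\mathbf U(m,w)\big)>2^{n\tau}Q_Y^n(\mathbf y)$. If exactly one pair passes, output its $m$. Otherwise declare an error.

\textbf{Error Probability Analysis:} Fix $m$ and average over the codebook. The chosen codeword and $\mathbf Y$ have law $Q_{U,Y}^n$. By the law of large numbers and $\tau<I(U;Y)$, this codeword fails the test with a probability $p_n\to0$. Any other codeword $\mathbf U'$ is independent of $\mathbf Y$ and has $\mathbb E\,Q_{Y|U}^n(\mathbf y|\mathbf U')=Q_Y^n(\mathbf y)$, so by Markov's inequality it passes with probability at most $2^{-n\tau}$. Thus $\mathbb E\,e_m\le\eta_n\triangleq p_n+2NK2^{-n\tau}$, and $\eta_n\to0$ by \eqref{EQ:rates}. With probability at least $3/4$, therefore, the codebook satisfies
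\begin{equation}
e_m\le4\eta_n.\label{EQ:good1}
\end{equation}

\textbf{Security Analysis:} Take $\Gamma$ from Lemma \ref{LEMMA:below} with $V=X$, $\ell=\mu$ and $c=\ln4+n\ln(|\mathcal X|+1)$. Its mass is at least $1-\epsilon_n$, where
\begin{equation*}
\epsilon_n=2\Big(c\,2^{-n(\tilde R-\alpha d)}\Big)^{\frac s{1+s}}
\end{equation*}
is exponentially small by \eqref{EQ:rates}. Fix $m$. For each $\mathcal S$ of size $\mu$, the restrictions $\mathbf U(m,w)^{\mathcal S}$, $w\in[1:K]$, are i.i.d.\ with law $Q_U^\mu$. The PMF of $\mathbf X^{\mathcal S}$ given $m$ and the codebook is thus exactly of the form \eqref{EQ:induced}. Distinct pairs $(\mathcal S,\mathbf v)$ correspond to distinct strings in $(\mathcal X\cup\{?\})^n$, so there are at most $(|\mathcal X|+1)^n=e^c/4$ of them. By \eqref{EQ:tail} and the union bound, with probability at least $3/4$ the codebook satisfies
\begin{equation}
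P_{\mathbf X^{\mathcal S}|M}(\mathbf v|m)\ge\Gamma(\mathbf v)\qquad\text{for all }\mathcal S\text{ of size }\mu\text{ and all }\mathbf v\in\mathcal X^\mu.\label{EQ:good2}
\end{equation}

\textbf{SS-Achievability:} Each of the $2N$ messages satisfies both \eqref{EQ:good1} and \eqref{EQ:good2} with probability at least $1/2$. Some codebook therefore has at least $N$ such messages. Keep $N$ of them, and let the decoder declare an error in place of any other message. This affects neither \eqref{EQ:good1} nor \eqref{EQ:good2}. By Lemma \ref{LEMMA:doeblin}, the resulting $(n,R)$ code has
\begin{equation}
e^\star(\mathcal C_n)\le4\eta_n\qquad\text{and}\qquad\Sem_\mu(\mathcal C_n)\le nR\,\epsilon_n.\label{EQ:final}
\end{equation}
The first bound vanishes and the second decays exponentially. Hence $R$ is achievable, and Theorem \ref{TM:main} is proved.\hfill$\blacksquare$

\begin{remark}[Adaptive Eavesdroppers]
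The same code is secure if the eavesdropper picks its $\mu$ distinct positions one at a time, in any order, as functions of the symbols already read. For a deterministic strategy, the list $\mathbf v\in\mathcal X^\mu$ of symbols read determines the positions $i_1,\ldots,i_\mu$, and this list occurs exactly when $X_{i_j}=v_j$ for all $j$. The function $\Gamma$ in \eqref{EQ:Gamma} is invariant under permutations of the coordinates. By \eqref{EQ:good2}, the list $\mathbf v$ thus has probability at least $\Gamma(\mathbf v)$ under every message, and Lemma \ref{LEMMA:doeblin} bounds the leakage by $\epsilon_nH(M)$. For a randomized strategy, condition on its randomness. Adaptivity therefore does not reduce the capacity.
\end{remark}

\begin{remark}[Noisy Observations and the WTC I]
Suppose that the selected symbols reach the eavesdropper through a memoryless channel $Q_{V|X}$. Apply Lemma \ref{LEMMA:below} to $(U,V)$, and replace the observed symbols $X_i$ by $V_i$ throughout. The proof then gives the capacity $\max\big[I(U;Y)-\alpha I(U;V)\big]$ noted in \cite{GCP}. The case $\alpha=1$ is the SS-capacity of the WTC I \cite[Theorem 1]{GCP}.
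\end{remark}

\section{Summary and Concluding Remarks}\label{SEC:summary}

We gave an elementary proof of the SS-capacity theorem for the WTC II with a noisy main channel. The inequality $e^{-x}\le1-x+x^{1+s}$ bounds the probability of each observation from below, by a quantity that does not depend on the message. These bounds account for all but an exponentially small part of the probability, and only the remainder can carry information. No upper tail has to be estimated, because a PMF sums to one.

The conditions imposed on the code are indexed by what the eavesdropper may see, rather than by how it decides where to look. This is why the choice of subset, and even an adaptive choice, requires no further work. The argument does rely on the number of possible observations being at most exponential in the blocklength, so continuous alphabets would call for an additional step.

\appendix[Recovering the Stronger Soft-Covering Lemma]

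Let $P$ be as in \eqref{EQ:induced}, with $\ell=n$ and $K=2^{nR}$. Let $q$ be the smallest positive value of $Q_V$, and abbreviate $d_{1+s}=d_{1+s}(U;V)$. Neither the proof below nor that of Lemma \ref{LEMMA:below} needs $\mathcal U$ to be finite.

\begin{corollary}\label{COR:soft}
For any $\delta>0$ and $s\in(0,1]$, with probability at least $1-|\mathcal V|^ne^{-2^{n\delta}}$,
\begin{equation*}
D\big(P\big\|Q_V^n\big)\le2\Big(\log e+n\log\frac1q\Big)\,2^{-n\frac s{1+s}(R-\delta-d_{1+s})}.
\end{equation*}
\end{corollary}

\begin{IEEEproof}
Write $Q=Q_V^n$ and apply Lemma \ref{LEMMA:below} with $c=2^{n\delta}$. With the stated probability, $\Delta=P-\Gamma$ is nonnegative everywhere. Its mass is at most $\epsilon=2\cdot2^{-n\frac s{1+s}(R-\delta-d_{1+s})}$. Almost surely $P$ vanishes outside the support of $Q$. On that support $\Gamma\le Q$, $P\le Q+\Delta$ and $P/Q\le q^{-n}$, so
\begin{equation*}
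D(P\|Q)=\sum\Gamma\log\frac PQ+\sum\Delta\log\frac PQ\le\sum Q\log\Big(1+\frac\Delta Q\Big)+\epsilon n\log\frac1q\le\epsilon\Big(\log e+n\log\frac1q\Big).
\end{equation*}
\end{IEEEproof}

For $0<\delta<R-I(U;V)$, the exponent in \cite[Lemma 1]{GCP} is $\sup_{s>0}\frac s{1+2s}(R-\delta-d_{1+s})$. A positive term of this supremum with $s\le1$ is at most our exponent at the same $s$. A positive term with $s>1$ is at most our exponent at $s=1$, because $\frac s{1+2s}<\frac12$ and $d_{1+s}\ge d_2$. Our prefactor and failure probability are also no larger than those in \cite{GCP}, so Corollary \ref{COR:soft}, with the best $s$, implies that lemma. The exact exponent for total variation was determined in \cite{YC}.

\end{document}
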